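\documentclass[a4paper, 11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{av}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Vertex degrees of Steiner minimal trees]{The order of magnitude of vertex
degrees of geometric Steiner minimal trees, and a counterexample to Morgan's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all degrees in a Steiner minimal tree in a $d$-dimensional normed space
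are at most $C2^d$, where $C$ is an absolute constant.
This is best possible apart from the value of $C$.
It improves the bound $O(2^dd^2\log d)$ of K.~J.~Swanepoel (2005), and proves a
conjecture of D.~Cieslik (1990) up to a constant factor.
We also disprove the conjecture of F.~Morgan (1992) that a Steiner point has degree at
most $2^d$: degree $17$ occurs in dimension $4$, and degree $66$ in dimension $6$.
Finally, for every $d\geq 2$ we find a norm that admits a vertex of degree $2^d+2$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is a \emph{centred} convex body in $\R^d$, meaning that $K=-K$, and
$\norm{\cdot}=\norm{\cdot}_K$ is the norm with unit ball $K$.
We write $\CK^d_o$ for the class of these bodies and $o$ for the origin.
Lengths and diameters are measured in $\norm{\cdot}$.
Volume in dimension $q$ is denoted by $\mu_q$, and $\mu:=\mu_d$.
We put $a_+:=\max\{a,0\}$ and $[n]:=\{1,\dots,n\}$.

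\subsection{Steiner minimal trees}
Let $V\subset\R^d$ be finite.
Among the trees with straight edges that have all points of $V$ as vertices there is a
shortest one \cite{Cockayne}.
Such a tree is a \emph{$K$-Steiner minimal tree} ($K$-SMT) of $V$, and its vertices
outside $V$ are its \emph{Steiner points}.
As in \cite{Sw05}, $v(K)$ is the largest degree of a vertex, and $s(K)$ the largest
degree of a Steiner point, that occurs in any $K$-SMT.
Their maxima over $\CK^d_o$ are $v(d)$ and $s(d)$.
The cube shows that $2^d\leq s(d)\leq v(d)$, and the problem is how far these numbers
can exceed $2^d$.

\begin{conjecture}[Cieslik \cite{Cieslik90, Cieslik98}]\label{conj1}
If $d\geq 2$, then $v(d)\leq 2^{d+1}-2$.
\end{conjecture}

\begin{conjecture}[Morgan \cite{Morgan92, Morgan98}]\label{conj2}
If $d\geq 2$, then $s(d)\leq 2^d$.
\end{conjecture}

Both hold in the plane \cite{Cieslik90, Sw00}.
Cieslik \cite{Cieslik90} bounded $v(K)$ by the translative kissing number, which gives
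$v(d)<3^d$.
Swanepoel \cite{Sw05} bounded it by the illumination parameter $B(K)$ of Bezdek
\cite{Bezdek92}, and deduced that
\[ v(K)<2^{d+1}e(d+1)\vartheta(K),\qquad\text{hence}\qquad v(d)=O(2^dd^2\log d),\]
where $\vartheta(K)$ is the translative covering density.
To our knowledge this has remained the best asymptotic bound for both $v(d)$ and $s(d)$;
see \cite[\S 6.2]{Sw18} for a survey.
It cannot be improved by a better general estimate of $\vartheta(K)$, which according to
the recent preprint \cite{OpenAI} can be of order $d\log d$ for centred $K$.

Cieslik expected equality in Conjecture~\ref{conj1} for the zonotope
\[ Z_d:=\conv\bigl([0,1]^d\cup[-1,0]^d\bigr).\]
However, Swanepoel \cite{Sw07} proved for $d\geq 3$ that
\begin{equation}\label{eq:known}
v(Z_d)=\binom{d+2}{\lfloor d/2\rfloor+1}\qquad\text{and}\qquad
s(Z_d)\geq\binom{d+1}{\lfloor (d+1)/2\rfloor}.
\end{equation}
This gave the largest known vertex degrees for $d\leq 6$, with the cube taking over
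from $d=7$.

\subsection{Upper bounds}
To prove $v(d)=O(2^d)$ by way of $B(K)$ one would have to prove the illumination
conjecture for centred bodies up to a constant factor (see \cite{Gorodzha} for recent
work on that conjecture).
We avoid illumination altogether.
Already a single extra Steiner point, inserted as in \cite{Sw05} but at a random
position, gives the following.

\begin{proposition}\label{prop1}
Every $K\in\CK^d_o$ satisfies $v(K)\leq d2^d$.
\end{proposition}

Our main result removes the remaining factor $d$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that $v(K)\leq C2^d$ for all $d$ and all
$K\in\CK^d_o$.
\end{theorem}

\begin{corollary}
Both $s(d)$ and $v(d)$ are $\Theta(2^d)$.
\end{corollary}

The proof starts from the configuration used by Danzer and Gr\"unbaum \cite{DG} for
antipodal sets.
A vertex of degree $n$ gives $n$ translates of $K$ inside a body slightly larger than
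$2K$.
Here the translates may overlap, but a short tree cannot visit many of them.
We cut the large body by a nested sequence of subspaces, chosen so that a typical
$q$-dimensional section has diameter at most $q^5/d$.
A translate typically occupies only an exponentially small (in $q$) part of such a
section.
Descending through the sections, we deduce that the translates overlap only a bounded
number of times on average.

\subsection{Lower bounds}
The next result shows that $s(Z_d)$ is asymptotically equal to $v(Z_d)$, which closes
the gap of a factor $2$ in \eqref{eq:known}.

\begin{theorem}\label{thm2}
Let $d\geq 2$ and $k=\lfloor d/2\rfloor$. Then
\[ s(Z_d)\geq\binom{d+2}{k+1}-(k+1).\]
\end{theorem}

\begin{corollary}
We have $s(4)\geq 17$ and $s(6)\geq 66$. Thus Conjecture~\ref{conj2} is false.
\end{corollary}

The example in $\R^4$ is easy to describe.
Take the ten $0/1$-vectors with two or three ones, together with their negatives, and
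discard $(1,1,0,0)$, $(1,0,1,0)$ and $(0,1,1,0)$.
The star joining $o$ to the remaining $17$ points is a $Z_4$-SMT of these points.

For $v(d)$ the cube is not extremal in any dimension $d\geq 2$.
Let
\[ P_d:=\{(x,y)\in\R\times\R^{d-1}:\norm{y}_\infty\leq 1,\
\abs{x}+\norm{y}_\infty\leq 2\}.\]
This is a cube with pyramids attached to two opposite facets.

\begin{theorem}\label{thm3}
For all $d\geq 2$ we have $v(P_d)\geq 2^d+2$.
\end{theorem}

The table collects the resulting lower bounds, with the new ones in bold.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
$d$ & $2$ & $3$ & $4$ & $5$ & $6$ & $\geq 7$ \\ \hline
$s(d)\geq$ & $4$ & $8$ & $\mathbf{17}$ & $32$ & $\mathbf{66}$ & $2^d$ \\
$v(d)\geq$ & $6$ & $10$ & $20$ & $35$ & $70$ & $\mathbf{2^d+2}$ \\ \hline
\end{tabular}
\end{center}

\medskip
The constant that our proof gives in Theorem~\ref{thm1} is very large, and
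Conjecture~\ref{conj1} itself remains open for $d\geq 3$.
We also do not know whether $s(d)>2^d$ for any $d$ other than $4$ and $6$.
Perhaps $v(d)=(1+o(1))2^d$.

\section{Proofs}
A \emph{network} is a finite connected graph whose vertices are points of $\R^d$; a
single point is allowed.
Its length $\ell(T)$ is the sum of $\norm{x-y}$ over its edges $xy$.
It \emph{visits} a set if one of its vertices lies in that set.

For the upper bounds we fix a vertex of degree $n=v(K)$ in a $K$-SMT and reduce to a
star as in \cite{Sw05}.
Move the vertex to $o$, and let $u_1,\dots,u_n$ be the unit vectors along its edges.
For $t>0$, any network with $o,tu_1,\dots,tu_n$ among its vertices has length at least
$nt$.
Indeed, by scaling we may take $t$ smaller than the length of each edge at $o$, and then
a shorter network could replace the initial pieces of these edges.

\begin{lemma}\label{lem:gain}
If $t>0$ and $T$ is a network with vertex set $V\ni o$, then
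\[ \sum_{i=1}^n\max_{y\in V}\,\bigl(t-\norm{y-tu_i}\bigr)\leq\ell(T),\]
and each term of the sum is non-negative.
\end{lemma}
\begin{proof}
Joining each $tu_i$ to a nearest point of $V$ gives
\[ nt\leq\ell(T)+\sum_i\min_{y\in V}\norm{y-tu_i}.\]
The choice $y=o$ shows that the terms are non-negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Lemma~\ref{lem:gain}, applied to $t=1$ and the edge $ox$, gives
$\sum_i(1-\norm{x-u_i})_+\leq\norm{x}$.
We integrate this over $K$.
The right-hand side gives $\frac{d}{d+1}\mu(K)$.
For $0<r<1$ the set $\{x\in K:\norm{x-u_i}\leq r\}$ contains
$(1-\frac r2)u_i+\frac r2K$.
Hence each term on the left gives at least
\[ \int_0^1(r/2)^d\mu(K)\,dr=\frac{2^{-d}}{d+1}\mu(K).\qedhere\]
\end{proof}

We now prepare the proof of Theorem~\ref{thm1}.
Put
\[ t:=1+\frac1d,\qquad \lambda:=2+\frac1d,\qquad A:=\lambda K,\qquad
K_i:=K+tu_i\subseteq A.\]
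Each $K_i$ visited by $T$ contributes at least $1/d$ to the sum in
Lemma~\ref{lem:gain}.
Since any point of $A$ can be joined to $o$ by an edge of length at most $3$, we obtain:
\begin{equation}\label{eq:visit}
\begin{gathered}
\text{a network of length $L$ that visits $A$}\\
\text{visits $K_i$ for at most $dL+3d$ indices $i$.}
\end{gathered}
\end{equation}
Let $\nu$ be the uniform probability measure on $A$, let
$m(y):=\abs{\{i:y\in K_i\}}$, and put
\[ M:=\int m\,d\nu=n\lambda^{-d},\qquad
\Lambda:=\Bigl(\int m^2\,d\nu\Bigr)^{1/2}.\]
By \eqref{eq:visit} we have $m\leq 3d$, so $M\leq\Lambda\leq 3d$.
Since $n\leq\sqrt{e}\,2^dM$, we may assume that $M\geq 1$, and it suffices to bound
$\Lambda$ by an absolute constant.

Let $c$ be a large absolute integer constant.
It is chosen so that the finitely many numerical inequalities below that are claimed
for $q\geq c$ or $k\geq c$ are valid.
Put
\[ q_0:=\max\{c,\lceil\log\Lambda\rceil\},\qquad q_1:=\lfloor\sqrt d\rfloor.\]
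By Proposition~\ref{prop1} we may assume that $d$ exceeds any given absolute constant.
Thus we may assume that $q_0\leq q_1<d$ and $3d\leq q_1^5$.

We use the Brunn--Minkowski inequality and Cauchy's projection formula, for which see
\cite{Schneider}.
We also use the usual volume estimate: in a normed space of dimension at most $q$, any
subset of a ball of radius $R$ has a $\delta$-net of at most $(1+2R/\delta)^q$ of its
points.
Define
\[ g(z):=\frac{\mu\{x\in K:x+z\in K\}}{\mu(K)},\qquad
p(z):=\frac{\norm{z}_2\,\mu_{d-1}(K|z^\perp)}{\mu(K)},\]
where $K|z^\perp$ is the orthogonal projection and $p(o):=0$.
By Cauchy's formula $p$ is a norm; its unit ball is a dilate of the polar projection
body of $K$.
The following estimates are well known (compare \cite{Schmuck}).

\begin{lemma}\label{lem:cov}
For all $z\in\R^d$ we have $1-p(z)\leq g(z)\leq e^{-p(z)}$ and
$p(z)\leq\frac d2\norm{z}$.
\end{lemma}
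\begin{proof}
Let $z\neq o$, and let $l(x)$ be the Euclidean length of the chord of $K$ parallel to
$z$ over $x\in K|z^\perp$.
For $r\geq 0$,
\[ g(rz)=\frac{1}{\mu(K)}\int_{K|z^\perp}\bigl(l(x)-r\norm{z}_2\bigr)_+\,dx.\]
This function of $r$ is convex, and at $r=0$ it has value $1$ and right derivative
$-p(z)$.
By the Brunn--Minkowski inequality it is also log-concave.
The two bounds on $g(z)$ follow.
For small $r$ the set $K\cap(K-rz)$ contains a translate of $(1-r\norm{z}/2)K$, so
$g(rz)\geq(1-r\norm{z}/2)^d$.
Comparing derivatives at $0$ gives the last claim.
\end{proof}

The next lemma finds subspaces on which this upper bound for $p$ is nearly attained.

\begin{lemma}\label{lem:flag}
There exist linear subspaces $E_{q_0}\subset E_{q_0+1}\subset\dots\subset E_{q_1}$ with
$\dim E_q=q$ such that
\[ p(z)\geq\frac{d}{8q^3}\norm{z}\qquad\text{for all }z\in E_q.\]
\end{lemma}
\begin{proof}
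Fix $q$ with $q_0\leq q\leq q_1$, and put $\rho_q:=d/(8q^2)$ and $\tau:=q^2/d\leq 1$.

Call $I\subseteq[n]$ a \emph{cluster} if $p(u_i-u_j)\leq 4\rho_q$ for all $i,j\in I$.
We first show that clusters are small.
Fix $j\in I$ and let $\Omega:=\tau u_j+(\lambda-\tau)K\subseteq A$.
For $i\in I$ we have $p(\tau(u_i-u_j))\leq 1/2$.
By Lemma~\ref{lem:cov}, the points $x\in K$ with $x+\tau(u_i-u_j)\in K$ fill at least
half the volume of $K$.
For such $x$,
\[ x+tu_i=\tau u_j+\bigl(x+\tau(u_i-u_j)\bigr)+(t-\tau)u_i\in\Omega.\]
Thus at least half of $K_i$ lies in $\Omega$.
Since $\nu(\Omega)=(1-\tau/\lambda)^d\leq e^{-q^2/3}$, the Cauchy--Schwarz inequality
gives
\[ \tfrac12\abs{I}\lambda^{-d}\leq\int_\Omega m\,d\nu\leq\Lambda e^{-q^2/6}.\]
As $n\lambda^{-d}=M\geq 1$ and $\Lambda\leq e^q$, we obtain
$\abs{I}\leq 2ne^{q-q^2/6}$.

Now let $F$ be any subspace of dimension less than $q$.
If $u_i$ is within $p$-distance $\rho_q$ of a point $z\in F$, then
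$p(z)\leq d/2+\rho_q\leq d$ by Lemma~\ref{lem:cov}.
The set $\{z\in F:p(z)\leq d\}$ has a $\rho_q$-net, with respect to $p$, of at most
$(1+16q^2)^q$ points.
The indices $i$ with $u_i$ within $p$-distance $2\rho_q$ of a given net point form a
cluster.
Therefore, the proportion of indices $i$ for which $u_i$ is within $p$-distance
$\rho_q$ of $F$ is at most
\[ 2(1+16q^2)^qe^{q-q^2/6}\leq q^{-3}\qquad(q\geq c).\]

Choose $b_1,\dots,b_{q_1}$ independently and uniformly from $u_1,\dots,u_n$.
For $j\leq q$, the probability that $b_j$ is within $p$-distance $\rho_q$ of the span of
$\{b_i:i\leq q,\ i\neq j\}$ is at most $q^{-3}$.
Since $\sum_{q\geq q_0}q\cdot q^{-3}<1$, there is a choice for which this happens for no
pair $(j,q)$ with $q_0\leq q\leq q_1$.
Let $E_q$ be the span of $b_1,\dots,b_q$.
These vectors are linearly independent, and for $z=\sum_{j\leq q}\alpha_jb_j$ we have
\[ p(z)\geq\rho_q\max_j\abs{\alpha_j}\geq\rho_q\norm{z}/q.\qedhere\]
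\end{proof}

We fix these subspaces from now on.

\begin{lemma}\label{lem:thin}
If $q_0\leq q\leq q_1$, then
\[ \nu\bigl\{y\in A:\diam\bigl(A\cap(y+E_q)\bigr)>q^5/d\bigr\}\leq e^{-q}.\]
\end{lemma}
\begin{proof}
Let $N$ be a $(1/d)$-net of the sphere $\Sigma:=\{z\in E_q:\norm{z}=q^5/(2d)\}$ with
$N\subseteq\Sigma$ and $\abs{N}\leq(1+q^5)^q$.
If the section through $y$ has diameter greater than $q^5/d$, then by convexity
$y+z\in A$ for some $z\in\Sigma$.
Hence for some $z'\in N$ both $y$ and $y+z'$ lie in $\lambda'K$, where
$\lambda':=\lambda+1/d\leq 3$.
By Lemma~\ref{lem:flag} we have $p(z'/\lambda')\geq q^2/48$.
By Lemma~\ref{lem:cov}, the points $y$ belonging to a given $z'$ have $\nu$-measure at
most
\[ (\lambda'/\lambda)^dg(z'/\lambda')\leq 2e^{-q^2/48}.\]
Finally, $2(1+q^5)^qe^{-q^2/48}\leq e^{-q}$ for $q\geq c$.
\end{proof}

We also need to know that the volume of a typical section is concentrated.
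Estimates of this kind are familiar from the theory of log-concave measures
\cite{Klartag, BM}, and we include a proof of the version that we use.
Put $\epsi_q:=e^{-q/50}$.

\begin{lemma}\label{lem:conc}
Let $E$ be a subspace of dimension $q$, where $1\leq q<d$, and let
$h(x):=\mu_q(K\cap(x+E))^{1/q}$.
Then there exists $a>0$ such that each of the sets
\[ \{x\in K:h(x)<\tfrac45a\}\qquad\text{and}\qquad\{x\in K:h(x)>\tfrac54a\}\]
has volume at most $5\epsi_q\mu(K)$.
\end{lemma}
\begin{proof}
Let $K'$ be the orthogonal projection of $K$ onto $E^\perp$.
By Fubini's theorem, the volume of a set defined in $K$ by a condition on $h$ is the
integral of $h^q$ over the corresponding subset of $K'$.
By the Brunn--Minkowski inequality $h$ is concave on $K'$, and therefore
\[ \psi(r):=\mu_{d-q}\{x\in K':h(x)\geq r\}\qquad(r\geq 0)\]
is log-concave.
It is also non-increasing, left-continuous, and zero for large $r$.
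Thus $r^q\psi(r)$ attains its maximum at some $a>0$, and
$a^q\psi(a)\leq\int_{K'}h^q=\mu(K)$.

The concave function $\log\psi(r)$ lies below $\log\psi(a)-q\log(r/a)$, with equality at
$r=a$.
Hence it lies below the tangent of the latter function at $a$, that is,
$\psi(\xi a)\leq\psi(a)e^{q(1-\xi)}$ for $\xi>0$.
Consequently
\[ (\xi a)^q\psi(\xi a)\leq\theta(\xi)\mu(K),\qquad\text{where }
\theta(\xi):=(\xi e^{1-\xi})^q.\]
Note that $q\theta(\xi)/\xi=\theta'(\xi)/(1-\xi)$ for $\xi\neq 1$.
The first set has volume at most
\[ \int_0^{4a/5}qr^{q-1}\psi(r)\,dr
\leq\mu(K)\int_0^{4/5}\frac{\theta'(\xi)}{1-\xi}\,d\xi\leq 5\theta(\tfrac45)\mu(K).\]
The second has volume at most
\begin{align*}
(\tfrac54a)^q\psi(\tfrac54a)+\int_{5a/4}^\infty qr^{q-1}\psi(r)\,dr
&\leq\mu(K)\Bigl(\theta(\tfrac54)+\int_{5/4}^\infty
\frac{-\theta'(\xi)}{\xi-1}\,d\xi\Bigr)\\
&\leq 5\theta(\tfrac54)\mu(K).
\end{align*}
Since $\log\frac45+\frac15$ and $\log\frac54-\frac14$ are both less than
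$-\frac1{50}$, the lemma follows.
\end{proof}

The last ingredient passes \eqref{eq:visit} down to smaller sets.
Say that $I\subseteq[n]$ is \emph{$q$-sparse} on a set $Q$ if each network $T$ that
visits $Q$ visits $K_i$ for at most
\[ \Bigl(1+\frac1q\Bigr)\bigl(d\,\ell(T)+q^5\bigr)\]
indices $i\in I$.
In particular, each point of $Q$ then lies in $K_i$ for at most $2q^5$ indices $i\in I$.

\begin{lemma}\label{lem:sparse}
Let $I$ be $(q+1)$-sparse on a non-empty set $Q$ with $\diam Q\leq q^5/d$.
Then there exists $J\subseteq I$ with $\abs{J}\leq(q+2)^7$ such that $I\setminus J$ is
$q$-sparse on $Q$.
\end{lemma}
\begin{proof}
Fix $x\in Q$.
For a network $T$ let $I(T)$ be the set of $i\in I$ such that $T$ visits $K_i$.
Consider the networks $T$ that have $x$ as a vertex and satisfy
\begin{equation}\label{eq:profit}
\abs{I(T)}\geq(1+1/q)\,d\,\ell(T).
\end{equation}
The single point $x$ is one of them.
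Choose one, $T_0$, with $\abs{I(T_0)}$ as large as possible, and put $J:=I(T_0)$.
By \eqref{eq:profit} and the hypothesis,
\[ \abs{J}\leq\frac{q+2}{q+1}\Bigl(\frac{q}{q+1}\abs{J}+(q+1)^5\Bigr),\]
which gives $\abs{J}\leq(q+2)(q+1)^6\leq(q+2)^7$.

If $T$ is any network with $x$ as a vertex, then
$\abs{I(T)\setminus J}\leq(1+1/q)\,d\,\ell(T)$.
Otherwise $T_0\cup T$ would satisfy \eqref{eq:profit}, with
$\abs{I(T_0\cup T)}>\abs{J}$.
Since a network that visits $Q$ can be joined to $x$ by an edge of length at most
$q^5/d$, it follows that $I\setminus J$ is $q$-sparse on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $q_0\leq q\leq q_1$, a \emph{$q$-cell} is a section $A\cap(y+E_q)$ of positive
$q$-dimensional volume.
We regard $A$ itself as the only $(q_1+1)$-cell.
Write $\av_Q f$ for the average of a function $f$ over a cell $Q$.
Since the subspaces are nested, each $(q+1)$-cell is, up to a null set, a disjoint union
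of $q$-cells.
By Fubini's theorem, an inequality $\av_Qf\leq\av_Qf'$ that holds for all these
$q$-cells also holds for the $(q+1)$-cell.

For $q_0\leq q\leq q_1$ let $h_q$ and $a_q$ be given by Lemma~\ref{lem:conc} with
$E=E_q$.
Call a $q$-cell $Q$ \emph{good} if
\[ \diam Q\leq q^5/d\qquad\text{and}\qquad\mu_q(Q)\geq(\tfrac45\lambda a_q)^q.\]
Let $W_q$ be the set of points of $A$ that are not in a good $q$-cell.
The section of $A$ through $y$ has volume $(\lambda h_q(y/\lambda))^q$, so
Lemmas~\ref{lem:thin} and~\ref{lem:conc} give
\begin{equation}\label{eq:W}
\nu(W_q)\leq 6\epsi_q.
\end{equation}
Let $K_{i,q}:=\{y\in K_i:h_q(y-tu_i)\leq\frac54a_q\}$.
By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:trim}
\nu(K_i\setminus K_{i,q})\leq 5\epsi_q\lambda^{-d}.
\end{equation}
Each section of $K_{i,q}$ parallel to $E_q$ has volume at most $(\frac54a_q)^q$.
Since $\lambda\geq 2$, every good $q$-cell $Q$ satisfies
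\begin{equation}\label{eq:share}
\mu_q(K_{i,q}\cap Q)\leq(25/32)^q\mu_q(Q)\leq\epsi_q\,\mu_q(Q).
\end{equation}

Now fix an integer $k$ with $q_0\leq k\leq q_1$.
For $I\subseteq[n]$ and $k\leq q\leq q_1$ put
\begin{gather*}
m_I(y):=\bigl|\{i\in I:y\in K_{i,k}\cap K_{i,k+1}\cap\dots\cap K_{i,q_1}\}\bigr|,\\
\omega_q:=(q+2)^7\epsi_q+2(q+1)^5\mathbf{1}_{W_q}.
\end{gather*}
We claim that if $k\leq q\leq q_1+1$ and $I$ is $q$-sparse on a $q$-cell $Q$, then
\begin{equation}\label{eq:claim}
\av_Q\,(m_I-2k^5)_+\leq\av_Q\sum_{r=k}^{q-1}\omega_r.
\end{equation}
We use induction on $q$.
For $q=k$ the left-hand side is $0$.
Suppose that the claim holds for some $q\leq q_1$, and let $I$ be $(q+1)$-sparse on a
$(q+1)$-cell $Q'$.
It is enough to show for each $q$-cell $Q\subseteq Q'$ that
\[ \av_Q\,(m_I-2k^5)_+\leq\av_Q\sum_{r=k}^{q}\omega_r.\]
If $Q$ is not good, this is clear, since $m_I\leq 2(q+1)^5\leq\omega_q$ on $Q$.
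If $Q$ is good, take $J$ from Lemma~\ref{lem:sparse}.
Then
\[ (m_I-2k^5)_+\leq(m_{I\setminus J}-2k^5)_++m_J.\]
The induction hypothesis applies to the first term, while \eqref{eq:share} gives
$\av_Qm_J\leq(q+2)^7\epsi_q\leq\av_Q\omega_q$.
This proves the claim.

By \eqref{eq:visit} and $3d\leq q_1^5$, the set $[n]$ is $(q_1+1)$-sparse on $A$.
Thus \eqref{eq:claim} applies with $Q=A$ and $I=[n]$.
By \eqref{eq:trim} we have $\int(m-m_{[n]})\,d\nu\leq 5M\sum_{q\geq k}\epsi_q$.
Together with \eqref{eq:W} and $M\geq 1$ this gives
\[ \int(m-2k^5)_+\,d\nu\leq M\sum_{q\geq k}\bigl((q+2)^7+12(q+1)^5+5\bigr)\epsi_q
\leq Me^{-k/100},\]
where the last step uses $k\geq c$.

This bound holds for all $k$ with $q_0\leq k\leq q_1$, and $m\leq 2q_1^5$ everywhere.
Splitting the range of $r$ at the points $2k^5$, we obtain
\begin{align*}
\Lambda^2=2\int_0^\infty\!\!\int(m-r)_+\,d\nu\,dr
&\leq 4q_0^5M+4M\sum_{k\geq q_0}(k+1)^5e^{-k/100}\\
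&\leq 5q_0^5M.
\end{align*}
Since $1\leq M\leq\Lambda$, it follows that
$\Lambda\leq 5q_0^5\leq 5(c+1+\log\Lambda)^5$.
Hence $\Lambda$ is bounded by an absolute constant.
\end{proof}

For the lower bounds we use a calibration.
The first part of the next lemma is a geometric form of the dual bound for the directed
cut formulation of the Steiner problem \cite{Wong}, and is in the spirit of the paired
calibrations of Lawlor and Morgan \cite{LM}.
The second part is what produces Steiner points.

\begin{lemma}\label{lem:cal}
Let $u_1,\dots,u_n$ be distinct unit vectors, $n\geq 2$.
Suppose that the functions $f_1,\dots,f_n:\R^d\to[0,\infty)$ satisfy $f_i(o)=0$,
$f_i(u_i)=1$ and
\begin{equation}\label{eq:cal}
\sum_{i=1}^n\bigl(f_i(z')-f_i(z)\bigr)_+\leq\norm{z'-z}\qquad
\text{for all }z,z'\in\R^d.
\end{equation}
Then the star joining $o$ to $u_1,\dots,u_n$ is a $K$-SMT of $\{o,u_1,\dots,u_n\}$.
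If in addition $f_1f_i$ is identically zero for each $i\geq 2$, then it is a $K$-SMT of
$\{u_1,\dots,u_n\}$.
\end{lemma}
\begin{proof}
Let $T$ be a tree with $u_1,\dots,u_n$ among its vertices.
Suppose that $T$ passes through a point $z_0$ at which all $f_i$ vanish.
Make $z_0$ a vertex and direct the edges away from it.
Along the path from $z_0$ to $u_i$ the increments of $f_i$ add up to $1$.
Summing \eqref{eq:cal} over all edges therefore gives $\ell(T)\geq n$.

For the first statement take $z_0=o$.
For the second, note that the $f_i$ are continuous by \eqref{eq:cal}, and that
$f_1(u_1)=1$ and $f_1(u_2)=0$.
Let $z_0$ be the first zero of $f_1$ on the path in $T$ from $u_1$ to $u_2$.
All $f_i$ with $i\geq 2$ vanish on this path before $z_0$, hence also at $z_0$.
\end{proof}

If $\R^d$ is covered by finitely many closed convex sets, it suffices to verify
\eqref{eq:cal} for $z$ and $z'$ in the same set.
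Indeed, when a segment is cut into pieces, the left-hand side is subadditive and the
right-hand side is additive.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Identify $\R^d$ with the quotient of $\R^{d+1}$ by the line spanned by $(1,\dots,1)$,
using the representatives with $x_{d+1}=0$.
The norm with unit ball $Z_d$ is then $\norm{x}=\max_ix_i-\min_ix_i$.
For a non-empty proper subset $S$ of $[d+1]$, let $u_S$ be its characteristic vector,
which is a unit vector, and let
\[ f_S(x):=\Bigl(\min_{i\in S}x_i-\max_{j\notin S}x_j\Bigr)_+.\]
Then $f_S(o)=0$ and $f_S(u_S)=1$.

We start from the two-level configuration behind the value of $v(Z_d)$ in \cite{Sw07},
namely all sets $S$ of size $k$ or $k+1$.
There are $\binom{d+2}{k+1}$ of them.
To verify \eqref{eq:cal} we may assume by symmetry that $z$ and $z'$ both lie in the
cone $x_1\geq\dots\geq x_{d+1}$.
On this cone
\[ f_{[k]}(x)=x_k-x_{k+1},\qquad f_{[k+1]}(x)=x_{k+1}-x_{k+2},\]
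and $f_S=0$ for all other $S$ of size $k$ or $k+1$.
With $w=z'-z$, the left-hand side of \eqref{eq:cal} is therefore
\[ \max\{0,\ w_k-w_{k+1},\ w_{k+1}-w_{k+2},\ w_k-w_{k+2}\}\leq\norm{w}.\]
The same description shows that if $f_S$ and $f_{S'}$ are positive at a common point,
then one of $S$ and $S'$ contains the other.

Now discard the $k+1$ subsets of size $k$ of the set $S_0:=[k+1]$.
Inequality \eqref{eq:cal} remains true for the remaining family, and no other member of
this family is comparable with $S_0$.
Hence $f_{S_0}f_S$ is identically zero for each remaining $S\neq S_0$.
By the second part of Lemma~\ref{lem:cal}, the origin is a Steiner point of degree
$\binom{d+2}{k+1}-(k+1)$ in a $Z_d$-SMT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The norm with unit ball $P_d$ is
\[ \norm{(x,y)}=\max\bigl\{\norm{y}_\infty,\ \tfrac12(\abs{x}+\norm{y}_\infty)\bigr\}.\]
Consider the $2^d+2$ unit vectors $(\pm2,o)$ and $(\pm1,\sigma)$, where
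$\sigma\in\{-1,1\}^{d-1}$.
Put $r:=\min_j\abs{y_j}$ and $r_\sigma:=(\min_j\sigma_jy_j)_+$.
To $(\pm2,o)$ and $(\pm1,\sigma)$ we assign, respectively, the functions
\[ f_\pm:=\tfrac12(\pm x-r)_+\qquad\text{and}\qquad
f_{\pm,\sigma}:=\bigl(\min\{r_\sigma,\tfrac12(r_\sigma\pm x)\}\bigr)_+.\]
Each vanishes at the origin and equals $1$ at its own vector.

Fix $\sigma$ and $j$, and consider the convex cone on which
$0\leq\sigma_jy_j\leq\sigma_iy_i$ for all $i$.
There $r=r_\sigma=\sigma_jy_j$, and $r_{\sigma'}=0$ for $\sigma'\neq\sigma$.
Cut this cone into the three convex parts $x\geq r$, $\abs{x}\leq r$ and $x\leq-r$.
On each part all but two of the functions vanish, and these two are, respectively,
\[ \tfrac12(x-r)\text{ and }r,\qquad \tfrac12(r+x)\text{ and }\tfrac12(r-x),\qquad
\tfrac12(-x-r)\text{ and }r.\]
In each case both functions, as well as their sum, are among the linear functionals
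$\pm y_j$ and $\frac12(\pm x\pm y_j)$, all of which are bounded by the norm.
This gives \eqref{eq:cal}, and the first part of Lemma~\ref{lem:cal} shows that
$v(P_d)\geq 2^d+2$.
\end{proof}

\end{document}
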